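\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{enumerate}

\newtheorem{thr}{Theorem}[section]
\newtheorem{df}[thr]{Definition}
\newtheorem{pp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thr]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kb}{\overline{\mathbf{K}}}
\newcommand{\LL}{\mathbf{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{center}
\Large\textsc{Metric Rigidity of Global Igusa Zeta Functions\\ and $K$-Equivalence of Integral Models}
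\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}

\begin{abstract}
Let $X$ be the generic fiber of a smooth projective variety over the integers of a $p$-adic field, and suppose that its $r$-canonical map is birational. For $s>0$, the global Igusa zeta function makes $H^0(X,rK_X)$ a metric space. S.-Y.~Lee showed that, for $s\ne1/r$, a linear isometry between two such spaces induces $K$-equivalence on the rational points. We prove that every isometry is affine up to an isomorphism of the ground fields, so that linearity need not be assumed. We then show that, over an explicit finite extension, the two metric spaces are isometric if and only if the integral models are $K$-equivalent up to a field automorphism. Examples show that neither the extension nor the integral models can be avoided.
\end{abstract}

\section{Introduction}

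Royden \cite{Ro} recovered a compact Riemann surface of genus at least two from the $L^1$-norm on its quadratic differentials. Chi and Yau \cite{CY}, Chi \cite{Ch1} and Antonakoudis \cite{An} extended this to a birational Torelli theorem for complex varieties of general type. A $p$-adic version was found by Chi \cite{Ch2} and by Lee \cite{Le}. Lee also introduced a family of norms that sees more than the birational class, and these norms are our subject.

Let $\K$ be a finite extension of $\Q_p$, with ring of integers $\O$, uniformizer $\pi$ and residue field $\F_q$. We normalize $|\pi|=q^{-1}$ and extend $|{-}|$ to $\Kb$. A smooth projective variety $\X$ over $\O$ will always have geometrically connected fibers of positive dimension. We write $X$ for its generic fiber and $X_0$ for its special fiber. Fix an integer $r\ge1$ and put $V_X=H^0(X,rK_X)$.

\begin{df}[\cite{Le}]
Near $x\in X(\K)$, let $\omega$ be a generator of $\omega_{\X/\O}$ at the reduction of $x$. The measures $|\omega|$ glue to the canonical measure $\mu_\X$. For $\alpha\in V_X$ and $s>0$, put
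\[|\alpha|(x)=|(\alpha/\omega^r)(x)|,\qquad \|\alpha\|_s=\int_{X(\K)}|\alpha|^s\,d\mu_\X .\]
The function $s\mapsto\|\alpha\|_s$ is the global Igusa zeta function of $\alpha$.
\end{df}

If $X(\K)\neq\varnothing$, then $\|\alpha-\beta\|_s$ is a metric on $V_X$. By an \emph{isometry} we mean a distance-preserving bijection, which is not assumed to be linear. Consider the condition
\begin{itemize}
\item[$(\spadesuit)$] the $r$-canonical map $\Phi_X$ of $X$ is birational onto its image.
\end{itemize}

\begin{thr}[{Lee \cite[Corollary 3.2]{Le}}]\label{lee}
Let $\X$ and $\X'$ be smooth projective varieties over $\O$ of the same dimension that have $\K$-points and satisfy $(\spadesuit)$. If $V_X$ and $V_{X'}$ are $\K$-linearly isometric for some $s\ne1/r$, then $X$ and $X'$ are $K$-equivalent on the $\K$-points: on some common resolution $Y$, the divisors $K_{Y/X}$ and $K_{Y/X'}$ agree on $Y(\K)$.
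\end{thr}

One would like to say simply that the two metric spaces are isometric if and only if the two varieties are $K$-equivalent. Theorem \ref{lee} differs from this in three ways. It assumes linearity, it ignores divisors without $\K$-points, and it is not an equivalence. We address all three. Since resolution of singularities is not available over $\O$, we define $K$-equivalence by the normalized graph.

\begin{df}
Let $f\colon\X\dashrightarrow\X'$ be a birational map of smooth projective varieties over $\O$ or over a field. Let $\Gamma$ be the normalization of the closure of its graph, with projections $\phi,\phi'$. Let $\Delta_f$ be the Cartier divisor on $\Gamma$ with local equations $f^*\omega'/\omega$, where $\omega,\omega'$ are local generators of the relative canonical sheaves. We call $f$ a $K$-equivalence if $\Delta_f=0$.

Over $\O$, let $U_f\subset X$ be the largest open set on which $f$ is an open immersion. The Jacobian of $f$ at $x\in U_f(\Kb)$ is
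\[J_f(x)=|(f^*\omega'/\omega)(x)|,\]
where $\omega$ and $\omega'$ are generators at the reductions of $x$ and $f(x)$.
\end{df}

Over a field of characteristic zero this is the usual notion. A $K$-equivalence over $\O$ induces $K$-equivalences of both fibers (Lemma \ref{easy}).

Our first result describes all isometries. The two ground fields and the two exponents are not assumed to agree. For an isomorphism $\sigma$ of valued fields, a superscript $\sigma$ denotes base change along $\sigma$.

\begin{thr}\label{A}
Let $\X$ and $\X'$ be smooth projective varieties over the integers of $p$-adic fields $\K$ and $\K'$. Suppose that they have rational points and satisfy $(\spadesuit)$, and let $s,s'>0$. A map
\[T\colon (V_{X'},\|{-}\|_{s'})\longrightarrow(V_X,\|{-}\|_s)\]
is an isometry if and only if $s=s'$ and
\[T(\alpha)=T(0)+u\cdot f^*\alpha^\sigma\]
for an isomorphism of valued fields $\sigma\colon\K'\to\K$, a birational map $f\colon X\dashrightarrow X'^\sigma$ and a constant $u\in\K^\times$ such that $|u|^sJ_f^{\,rs-1}=1$ on $U_f(\K)$. In that case, if $s\ne1/r$, then $X$ and $X'^\sigma$ are $K$-equivalent on the $\K$-points.
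\end{thr}

Thus the metric space alone determines the field, the exponent and the birational class. This is a theorem of Mazur--Ulam type, and such theorems usually fail over $p$-adic fields. They fail for ultrametric norms \cite{CN}, and also for the $\ell^1$-norm on $\K^m$, where an arbitrary isometry of $\K$ may be applied in each coordinate \cite{CC}.

The second result gives full $K$-equivalence, together with the converse. For a finite extension $\LL/\K$, we write $\X_\LL$ for the base change of $\X$ to $\O_\LL$. It defines an $s$-norm on $V_X\otimes\LL$.

\begin{thr}\label{B}
Let $\X$ and $\X'$ be smooth projective varieties over $\O$ of relative dimension $n$ that satisfy $(\spadesuit)$ and are embedded in projective spaces over $\O$ with degree at most $d$. Let $s>0$, $s\ne1/r$, and put $D=(rd)^{9n(n+1)}$.
\begin{enumerate}[(i)]
\item $\X$ and $\X'$ are $K$-equivalent over $\O$ if and only if some $\K$-linear bijection $V_{X'}\to V_X$ preserves the $s$-norms over every extension of $\K$ of degree at most $D$.
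\item Let $g$ be the order of $\operatorname{Bir}(X_{\Kb})$, and let $\widetilde\K$ be the Galois closure of $\K/\Q_p$. Let $\LL\subset\Kb$ be any finite extension of $\K$ containing the finitely many extensions of $\widetilde\K$ of degree at most $gD$. Then the metric spaces
\[(V_X\otimes\LL,\|{-}\|_s)\quad\text{and}\quad(V_{X'}\otimes\LL,\|{-}\|_s)\]
are isometric if and only if $\X_\LL$ and $(\X'_\LL)^\sigma$ are $K$-equivalent over $\O_\LL$ for some $\sigma\in\operatorname{Aut}(\LL/\Q_p)$. They are linearly isometric if and only if this holds with $\sigma=\mathrm{id}$.
\end{enumerate}
\end{thr}

By \cite{HMX}, $g\le c_n\operatorname{vol}(K_X)$ with $c_n$ depending only on $n$. Also $\operatorname{vol}(K_X)\le d^{n+1}$ by (\ref{double}) below. So both bounds are polynomial in $r$ and $d$, and independent of $p$ and $\K$.

The simpler statement, with no extension and no integral models, is false in both directions.

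\begin{thr}\label{C}
Over every $p$-adic field $\K$ there are pairs $\X,\X'$ with $\K$-points, satisfying $(\spadesuit)$ for all $r$, of each of the following kinds.
\begin{enumerate}[(i)]
\item For given $n\ge2$ and any large $m$: the varieties have dimension $n$, and one linear map is an isometry for all $s$ over all extensions of degree less than $m$, but $X_{\Kb}$ and $X'_{\Kb}$ are not $K$-equivalent.
\item $X$ and $X'$ are isomorphic surfaces, but $V_X\otimes\LL$ and $V_{X'}\otimes\LL$ are not isometric for any finite $\LL/\K$ and any $s\ne1/r$.
\end{enumerate}
\end{thr}

The simpler statement does hold in the setting of Batyrev \cite{Ba} and Wang \cite{Wa}, where one starts with complex varieties and chooses the $p$-adic models.

\begin{cor}\label{complex}
Let $X$ and $X'$ be smooth complex projective varieties satisfying $(\spadesuit)$. They have smooth projective models over a finitely generated ring $R\subset\CC$ with the following property. For every embedding $R\hookrightarrow\Z_p$ and every positive $s\ne1/r$, the resulting metric spaces over $\Q_p$ are isometric if and only if $X$ and $X'$ are $K$-equivalent.
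\end{cor}

Such embeddings exist for infinitely many $p$ by \cite{Ca}. We have not optimized the exponent in $D$, and we do not know whether unramified extensions would suffice in Theorem \ref{B}.

The main idea for Theorem \ref{A} is to study the cone $\Sigma\subset V_X$ along which the norm fails to be locally constant. This cone is defined by the metric, and it contains a piece of the cone over the dual variety of $\Phi_X(X)$. It plays the role of the light cone in the theorem of Alexandrov and Zeeman \cite{Al,Ze}. Sending its vertex to infinity, we find that an isometry preserves many families of parallel hyperplanes. A standard argument of affine geometry (compare \cite{AS}) then reduces the theorem to the linear case treated by Lee. For Theorem \ref{B}, we show that any component of $\Delta_f$, horizontal or vertical, is detected by the Jacobian at a point of bounded degree.

Section \ref{s1} studies $\Sigma$. Section \ref{s2} proves Theorem \ref{A}, Section \ref{s3} proves Theorem \ref{B} and Corollary \ref{complex}, and Section \ref{s4} constructs the examples.

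\section{Singularities of global Igusa zeta functions}\label{s1}

In this section $X(\K)\neq\varnothing$ and $V=V_X\neq0$, but $(\spadesuit)$ is not assumed. We shall often use that a nonempty open set of $\K$-points of a smooth geometrically integral variety is Zariski dense, and that proper subvarieties have measure zero.

Fix a basis $\alpha_0,\dots,\alpha_N$ of $V$ and let $|{-}|_V$ be the maximum norm in this basis. The $s$-norm is continuous, is positive away from $0$, and satisfies $\|\lambda\alpha\|_s=|\lambda|^s\|\alpha\|_s$. By compactness there is $C>0$ with
\begin{equation}\label{compare}
C^{-1}|\alpha|_V^s\le\|\alpha\|_s\le C|\alpha|_V^s .
\end{equation}
With respect to $|{-}|_V$, a nonempty $j$-dimensional analytic submanifold of $V$ has Hausdorff dimension $j$. Hence the $\K$-points of a $j$-dimensional subvariety have Hausdorff dimension at most $j$.

Let $Z\subset\P^N$ be the closure of the image of $\Phi_X$. Let $\nu$ be the finite measure on $\K^N$ obtained by pushing forward $|\alpha_0|^s\mu_\X$ along $G=(\alpha_1/\alpha_0,\dots,\alpha_N/\alpha_0)$. Its support is the closure of the image of the $\K$-points under $G$, so it is Zariski dense in $Z$. For $t\in\K$ and $\lambda\in\K^N$ we have
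\[F(t,\lambda):=\Bigl\|t\alpha_0+\sum_i\lambda_i\alpha_i\Bigr\|_s=\int_{\K^N}|t+\lambda\cdot z|^s\,d\nu(z).\]
Adding multiples of $\alpha_0$ to $\alpha_1,\dots,\alpha_N$ translates $\nu$, so any point of $\K^N$ may be taken as the origin. We write $|z|=\max|z_i|$ and give $\O$ Haar measure $1$.

We begin with a local inversion formula. For $k\in\Z$, let
\[\theta_k=q\,\mathbf 1_{\pi^{k+1}\O}-\mathbf 1_{\pi^k\O}.\]
This function on $\K$ has integral zero.

\begin{lm}\label{inv}
There are constants $c_k>0$, depending only on $k$, $q$ and $s$, such that for every ball $\mathcal B=\lambda^*+\pi^m\O^N$,
\begin{equation}\label{inversion}
\frac1{\operatorname{vol}\mathcal B}\int_{\mathcal B}\int_\K\theta_k(t)F(t,\lambda)\,dt\,d\lambda
=-c_k\int_{|z|<q^{m-k}}\theta_k(\lambda^*\cdot z)\,d\nu(z).
\end{equation}
\end{lm}

\begin{proof}
Let $b=\int_\O|t|^s\,dt=(q-1)/(q-q^{-s})<1$. The average of $|t+y|^s$ over $t\in\pi^k\O$ is $|y|^s$ if $|y|>q^{-k}$, and $bq^{-ks}$ otherwise. Since $b(1-q^{-s})=(q-1)(1-b)$, it follows that
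\[\int_\K\theta_k(t)|t+y|^s\,dt=-c_k\theta_k(y),\qquad c_k=(1-b)q^{-k(s+1)}.\]
By Fubini's theorem, it remains to average $\theta_k(\lambda\cdot z)$ over $\lambda\in\mathcal B$ for fixed $z$. The value $\lambda\cdot z$ is uniformly distributed on the closed ball with center $\lambda^*\cdot z$ and radius $q^{-m}|z|$. If this radius is at least $q^{-k}$, the ball is a union of cosets of $\pi^k\O$, and the average is zero. Otherwise the ball lies in one coset of $\pi^{k+1}\O$, on which $\theta_k$ is constant.
\end{proof}

For $\mathcal B=\O^N$, the right side of (\ref{inversion}) is $-c_k(q-1)\nu(\pi^{k+1}\O^N)$. After translation this gives the measure of every ball. We recover the $p$-adic form, due to Chi \cite{Ch2} and Lee \cite{Le}, of Rudin's equimeasurability theorem \cite{Ru}.

\begin{cor}\label{equi}
The function $F$ determines $\nu$, and hence $Z$.
\end{cor}

Now define
\[\Sigma=\{\alpha\in V\mid \|{-}\|_s\text{ is not constant on any neighborhood of }\alpha\}.\]
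This set is stable under $\K^\times$. We first bound it from above. The argument is a standard use of resolution; see \cite{Dr} for related results on Fourier transforms.

\begin{pp}\label{upper}
There is a nonconstant squarefree polynomial $P$ on $V$ that vanishes on $\Sigma$.
\end{pp}

\begin{proof}
Choose a resolution $\phi\colon Y\to X$ over $\K$ such that the moving part of $\phi^*|rK_X|$ is free, and such that the fixed part and $K_{Y/X}$ are supported on a simple normal crossing divisor $E$. By Bertini's theorem, there is a polynomial $P$ of the stated kind such that, whenever $P(\alpha)\ne0$, the moving divisor of $\alpha$ is smooth and transversal to all strata of $E$. Fix such an $\alpha$.

Let $y\in Y(\K)$. On a small polydisc around $y$, with coordinates in which $E=\{u_1\cdots u_k=0\}$, the integrand of $\|\beta\|_s$ is
\[c\,|a_\beta(u)|^s\prod_{i\le k}|u_i|^{e_i}\,du .\]
Here $c$ and the $e_i$ do not depend on $\beta$, and $a_\beta$ is a convergent power series that depends linearly on $\beta$.

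If $a_\alpha(y)\ne0$, then, after shrinking the polydisc, $|a_\beta|=|a_\alpha|$ for $\beta$ near $\alpha$. If $a_\alpha(y)=0$, then $k<n=\dim X$ and we may take $u_n=a_\alpha$. As $\beta\to\alpha$, both the supremum and the Lipschitz constant of $a_\beta-a_\alpha$ tend to zero. So, given a compact open subset of the polydisc, the map
\[u\longmapsto(u_1,\dots,u_{n-1},a_\beta(u))\]
is an isometry of that subset onto itself for $\beta$ near $\alpha$. It therefore preserves Haar measure.

In both cases, the integral over any compact open subset of the polydisc is constant for $\beta$ near $\alpha$. Since $Y(\K)$ is a finite disjoint union of such subsets, $\alpha\notin\Sigma$.
\end{proof}

Next we bound $\Sigma$ from below. For $z\in\K^N$, let $e_z$ be the linear form $(t,\lambda)\mapsto t+\lambda\cdot z$ on $V$. Let $Z^\circ$ be the smooth locus of $Z\cap\A^N$. We need the condition
\begin{itemize}
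\item[$(\clubsuit)$] $\dim Z\ge1$, and $Z_{\Kb}$ is not covered by lines.
\end{itemize}
It follows from $(\spadesuit)$, since a variety with a nonzero pluricanonical form is not uniruled.

\begin{pp}\label{lower}
Assume $(\clubsuit)$. Then $\Sigma$ contains a nonempty $N$-dimensional analytic submanifold $\M$ of $V$, with a continuous open map $z\colon\M\to Z^\circ(\K)$, such that the tangent space of $\M$ at each $v$ is $\ker e_{z(v)}$.
\end{pp}

\begin{proof}
By generic smoothness of $G$, the support of $\nu$ contains a nonempty open set $\Omega\subset Z^\circ(\K)$. Consider the conormal bundle
\[I=\{(z,t,\lambda)\mid z\in Z^\circ,\ t+\lambda\cdot z=0,\ \lambda\text{ vanishes on the tangent space of }Z\text{ at }z\}.\]
It is smooth and geometrically integral of dimension $N$. Its image in $V$ is dense in the cone over the dual variety of $Z$. In characteristic zero, a variety whose dual is not a hypersurface is covered by lines \cite[Chapter 1, \S1]{GKZ}. So $I\to V$ has generic rank $N$. It therefore embeds some nonempty open subset of $I(\K)$ lying over $\Omega$. Let $\M$ be the image of this subset, and let $z$ be the bundle projection.

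Differentiating $t+\lambda\cdot z=0$ along $I$ gives $dt+d\lambda\cdot z=0$, because $\lambda\cdot dz=0$. Hence the tangent space of $\M$ at $v$ lies in $\ker e_{z(v)}$. The two spaces have the same dimension, so they are equal.

It remains to show that each $v\in\M$ lies in $\Sigma$. Take $z(v)$ as the origin, so that $v=(0,\lambda^*)$. Suppose that $F$ is constant on $\pi^m\O\times(\lambda^*+\pi^m\O^N)$. Then the left side of (\ref{inversion}) vanishes for all $k\ge m$.

On the other hand, tangency gives $|\lambda^*\cdot z|=O(|z|^2)$ for $z\in Z(\K)$ near $0$. So for large $k$ we have $\theta_k(\lambda^*\cdot z)=q-1$ at every $z\in Z(\K)$ with $|z|<q^{m-k}$. Since $0$ lies in the support of $\nu$, the right side of (\ref{inversion}) is nonzero. This is a contradiction.
\end{proof}

\section{Characterizing the isometries}\label{s2}

Let $\X$ and $\X'$ be defined over the integers of $\K$ and $\K'$, and suppose that both have rational points. Objects attached to $\X'$ carry a prime. The following theorem needs neither $(\spadesuit)$ nor surjectivity.

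\begin{thr}\label{MU}
Suppose that $X'$ satisfies $(\clubsuit)$ and that $\dim_\K V\le\dim_{\K'}V'$. Let $T\colon V'\to V$ be any map such that $T(0)=0$ and
\[\|T\alpha-T\beta\|_s=\|\alpha-\beta\|_s\qquad\text{for all }\alpha,\beta\in V'.\]
Then $T$ is bijective and $\sigma$-linear for an isomorphism of valued fields $\sigma\colon\K'\to\K$.
\end{thr}

\begin{proof}
By (\ref{compare}), $T$ is a bi-Lipschitz embedding for the maximum norms. Comparing Hausdorff dimensions, we see that $V$ and $V'$ have the same dimension $N+1$, and that $T(V')$ lies in no hyperplane. Note that $N\ge1$. Moreover,
\begin{equation}\label{cone}
\gamma-\alpha\in\Sigma'\quad\Longrightarrow\quad T\gamma-T\alpha\in\Sigma .
\end{equation}
Indeed, if the norm is constant near $T\gamma-T\alpha$, then $\|\gamma_1-\alpha\|_s=\|T\gamma_1-T\alpha\|_s$ is constant for $\gamma_1$ near $\gamma$.

Let $P$ be the polynomial on $V$ given by Proposition \ref{upper}, and let $\M\subset\Sigma'$ be given by Proposition \ref{lower}.

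\medskip\noindent\emph{Step 1: rescaling.}
Put $a_k=\pi'^k$, and choose $b_k\in\K$ with $|a_k|\le|b_k|<q|a_k|$. The maps
\[T_k(\alpha)=b_kT(a_k^{-1}\alpha)\]
fix $0$ and are bi-Lipschitz with a common constant. By the Arzel\`a--Ascoli theorem, after passing to a subsequence they converge locally uniformly to a bi-Lipschitz embedding $S\colon V'\to V$. By (\ref{cone}), $P$ vanishes on each $T_k(\M)$, and hence on $S(\M)$.

As $P$ is squarefree, the variety $\{P=0,\ dP=0\}$ has dimension at most $N-1$. Its preimage under $S$ has Hausdorff dimension at most $N-1$. Therefore
\[\M_1=\{v\in\M\mid dP_{S(v)}\ne0\}\]
is dense in $\M$.

\medskip\noindent\emph{Step 2: parallel hyperplanes.}
Let $v\in\M_1$. We claim that
\begin{equation}\label{parallel}
e_{z(v)}(\beta-\alpha)=0\quad\Longrightarrow\quad dP_{S(v)}(T\beta-T\alpha)=0 .
\end{equation}
Since $\beta-\alpha$ is tangent to $\M$ at $v$, there are $v_k\in\M$ with $a_k^{-1}(v_k-v)\to\beta-\alpha$. Put
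\[\gamma_k=\alpha+a_k^{-1}v_k,\qquad \beta_k=\gamma_k-a_k^{-1}v .\]
Then $\beta_k\to\beta$, and both $\gamma_k-\alpha$ and $\gamma_k-\beta_k$ lie in $\Sigma'$. By (\ref{cone}), the points
\[x_k=b_k(T\gamma_k-T\alpha),\qquad y_k=b_k(T\gamma_k-T\beta_k)\]
lie in $\Sigma$. Both converge to $S(v)$, because $b_kT\gamma_k=T_k(a_k\alpha+v_k)$ and $b_k\to0$. Their difference is $b_k(T\beta_k-T\alpha)$, so Taylor's formula gives
\[0=b_k^{-1}\bigl(P(x_k)-P(y_k)\bigr)=dP_{y_k}(T\beta_k-T\alpha)+O(|b_k|).\]
Letting $k\to\infty$ proves (\ref{parallel}).

The set $\mathcal Z=z(\M_1)$ is dense in the nonempty open subset $z(\M)$ of $Z'^\circ(\K')$. By (\ref{parallel}), for each $z\in\mathcal Z$ there are a nonzero linear form $\ell_z$ on $V$ and a function $\tau_z\colon\K'\to\K$ such that
\[\ell_z\circ T=\tau_z\circ e_z .\]
The function $\tau_z$ is continuous and vanishes at $0$. It is not identically zero, since $T(V')$ lies in no hyperplane.

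\medskip\noindent\emph{Step 3: additivity.}
The set $\mathcal Z$ is Zariski dense in $Z'$, and $Z'$ lies in no hyperplane. So we can choose $z_0,\dots,z_N\in\mathcal Z$ such that the forms $e_{z_i}$ are coordinates $t_i$ on $V'$. Then $\ell_{z_i}\circ T=\tau_{z_i}(t_i)$. Restricting to the coordinate axes shows that the $\ell_{z_i}$ are linearly independent. Hence they are coordinates on $V$.

Write $e_z=\sum\lambda_i(z)e_{z_i}$. The $\lambda_i$ are linearly independent rational functions on $Z'$. The subset $\mathcal Z_1\subset\mathcal Z$ where none of them vanishes is still dense in $z(\M)$. For $z\in\mathcal Z_1$, write $\ell_z=\sum \kappa_i\ell_{z_i}$. Then
\[\tau_z\Bigl(\sum_i\lambda_i(z)t_i\Bigr)=\sum_i\kappa_i\tau_{z_i}(t_i)\qquad\text{for all }t_0,\dots,t_N\in\K'.\]
On the $i$-th axis this reads
\begin{equation}\label{axis}
\tau_z(\lambda_i(z)t)=\kappa_i\tau_{z_i}(t).
\end{equation}
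Hence each $\kappa_i$ is nonzero, and $\tau_z$ is additive. Fix one such $z$, and rescale the coordinates on $V'$ and $V$ by the corresponding $\lambda_i(z)$ and $\kappa_i$. We obtain
\[T(t_0,\dots,t_N)=(\tau(t_0),\dots,\tau(t_N)),\]
where $\tau$ is additive, continuous and injective.

\medskip\noindent\emph{Step 4: multiplicativity.}
Put $\sigma=\tau/\tau(1)$. The set
\[\Lambda=\{\lambda\in\K'\mid\sigma(\lambda t)=\sigma(\lambda)\sigma(t)\text{ for all }t\in\K'\}\]
is a closed $\Q$-subspace of $\K'$. For any $z\in\mathcal Z_1$, apply (\ref{axis}) in the new coordinates with $i=0,1$. For $\lambda=\lambda_1(z)/\lambda_0(z)$, it gives $\tau(\lambda t)=(\kappa_1/\kappa_0)\tau(t)$. Hence $\lambda\in\Lambda$.

The function $\lambda_1/\lambda_0$ is nonconstant, so it is a submersion at some point of $z(\M)$. Being closed, $\Lambda$ therefore contains a nonempty open set. Being a $\Q$-subspace, it is all of $\K'$.

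Thus $\sigma$ is a continuous field embedding and $T$ is $\sigma$-linear. From $\|T(\lambda\alpha)\|_s=\|\lambda\alpha\|_s$ we get $|\sigma(\lambda)|=|\lambda|$. So the two fields have the same residue characteristic $p$. Since $|p|=p^{-[\K:\Q_p]}$, they also have the same degree over $\Q_p$. Hence $\sigma$ and $T$ are bijective.
\end{proof}

The linear case is essentially contained in \cite[Sections 2 and 3]{Le}. We include the proof in order to have the exact condition on $u$ and $f$.

\begin{pp}\label{linear}
Suppose that $\K=\K'$ and that $X$ and $X'$ satisfy $(\spadesuit)$. A linear bijection $T\colon V'\to V$ preserves the $s$-norms if and only if $T=uf^*$, with $f\colon X\dashrightarrow X'$ birational, $u\in\K^\times$ and $|u|^sJ_f^{\,rs-1}=1$ on $U_f(\K)$. The map $f$ is the one induced by $T$ on the $r$-canonical images.
\end{pp}

\begin{proof}
For any $f$ and $u$, put $w=|u|^sJ_f^{\,rs-1}$. We have $|f^*\alpha|=J_f^{\,r}\cdot(|\alpha|\circ f)$ and $f^*\mu_{\X'}=J_f\mu_\X$. Therefore
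\begin{equation}\label{change}
|uf^*\alpha|^s\mu_\X=w\cdot f^*\bigl(|\alpha|^s\mu_{\X'}\bigr).
\end{equation}
This proves sufficiency.

Conversely, choose bases with $\alpha_i=T\alpha_i'$. Corollary \ref{equi} gives $\nu=\nu'$ and $Z=Z'$. Let $f=\Phi_{X'}^{-1}\circ\Phi_X$. Then $T=uf^*$ for a rational function $u$ on $X$. Since $f^*V'=V$, we have $uV=V$. So $u$ is algebraic over $\K$, and hence lies in $\K$.

Finally, $G=G'\circ f$ and $G$ is birational onto its image. So $\nu=\nu'$ and (\ref{change}), applied to $\alpha_0'$, give $w=1$ almost everywhere. As $w$ is locally constant on $U_f(\K)$, it equals $1$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The map $\alpha\mapsto\alpha^\sigma$ is an isometry, so sufficiency follows from Proposition \ref{linear}.

Let $T$ be an isometry. After a translation, $T(0)=0$, and then $T(\Sigma')=\Sigma$. We compute Hausdorff dimensions in the metrics $\|{-}\|_s$ and $\|{-}\|_{s'}$. By (\ref{compare}) and Propositions \ref{upper} and \ref{lower}, comparing $V$ with $V'$ and $\Sigma$ with $\Sigma'$ gives
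\[\frac{N+1}{s}=\frac{N'+1}{s'},\qquad\frac Ns=\frac{N'}{s'} .\]
Hence $s=s'$ and $N=N'$. Theorem \ref{MU} provides $\sigma$. Proposition \ref{linear}, applied to $\X$ and $\X'^\sigma$, provides $f$ and $u$.

If $s\neq1/r$, then $J_f$ is constant on $U_f(\K)$. Let $Y$ be any common resolution on which $K_{Y/X'^\sigma}-K_{Y/X}=\sum m_iE_i$ has simple normal crossing support. Near $y\in Y(\K)$, the function $J_f$ is a constant multiple of $\prod|u_i|^{m_i}$, where the $u_i$ are coordinates defining the components through $y$. So the support of this divisor has no $\K$-point.
\end{proof}

\begin{rmk}\hfill
\begin{enumerate}[(i)]
\item For fixed $\K$ and $s$, the conclusion about $X$ and $X'$ already follows from an isometry $T$ between nonempty open subsets of $V'$ and $V$. Indeed, the two spaces then have the same dimension. The maps $\beta\mapsto\pi^{-k}(T(\alpha+\pi^k\beta)-T\alpha)$ subconverge to a distance-preserving map $V'\to V$, which is bijective by Theorem \ref{MU}.
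\item Some hypothesis like $(\clubsuit)$ is needed in Theorem \ref{MU}. Let $r=1$, and let $X$ be a curve of genus two with $\K$-points but no rational Weierstrass point. Every nonzero $\alpha\in V$ has simple zeros, so $\Sigma=\{0\}$ by the proof of Proposition \ref{upper}. By compactness, there is $\varepsilon\in(0,1)$ such that $\|\alpha+\beta\|_s=\|\alpha\|_s$ whenever $|\beta|_V\le\varepsilon|\alpha|_V$. Then $\mathrm{id}+\psi$ is an isometry for every $\varepsilon$-Lipschitz map $\psi$.
\end{enumerate}
\end{rmk}

\section{Characterizing $K$-equivalence of the models}\label{s3}

From now on, $\X$ and $\X'$ are defined over the same ring $\O$ and have relative dimension $n$.

\begin{lm}\label{easy}
Let $f\colon\X\dashrightarrow\X'$ be a $K$-equivalence over $\O$. Then $J_f=1$ on $U_f(\Kb)$, and $f$ induces $K$-equivalences of the generic fibers and of the special fibers. For every finite $\LL/\K$, it remains a $K$-equivalence over $\O_\LL$, and $f^*$ preserves all $s$-norms over $\LL$.
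\end{lm}

\begin{proof}
By hypothesis, the functions $f^*\omega'/\omega$ are units on $\Gamma$. Every point of $U_f(\LL)$ extends to an $\O_\LL$-point of $\Gamma$, so $J_f=1$. Then (\ref{change}) shows that $f^*$ preserves the norms. The units restrict to the generic fiber, and they pull back to the normalized graph over $\O_\LL$.

By properness, $f$ is defined at the generic point of $X_0$. It is \'etale there, since $f^*\omega'/\omega$ is a unit. Being birational, it is an open immersion near that point. So it induces a birational map $X_0\dashrightarrow X_0'$. The normalized graph of this map is the normalization of the strict transform of $X_0$ in $\Gamma$, and the units pull back to it.
\end{proof}

For the converse, we need points of small degree with a prescribed kind of reduction.

\begin{lm}\label{points}
Let $\W\subset\P^m_\O$ be the closure of a geometrically integral closed subvariety $W\subset\P^m_\K$ of dimension $n$ and degree at most $e$. Let $W^\circ\subset W$ be a dense open set. Let $\ell,\ell'$ be linear forms over $\O$, where $\ell=0$ is allowed. If $W_0\cap\{\ell=0,\ \ell'\ne0\}$ is nonempty, then it contains the reduction of a point of $W^\circ(\Kb)$ of degree at most $e^3$ over $\K$.
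\end{lm}

\begin{proof}
After an unramified extension of degree $e$, we have $q>e$, and it suffices to find a point of degree at most $e^2$.

Consider a closed subset of $\P^m_{\F_q}$ of dimension at most $c$ whose components have total degree at most $e$. A vector space over $\F_q$ is not a union of $e$ proper subspaces, so some linear form over $\F_q$ vanishes identically on no component. By B\'ezout's theorem and induction, there are $c+1$ linear forms over $\F_q$ with no common zero on the set.

Apply this first to $W_0$, which has dimension $n$ and degree at most $e$ by flatness. Lifting the forms to $\O$ gives a finite surjective morphism $\rho\colon\W\to\P^n_\O$ of degree at most $e$.

Next, let $C$ be a component of $W_0\cap\{\ell=0\}$ not contained in $\{\ell'=0\}$. Choose $\dim C$ linear forms over $\F_q$ with no common zero on $C\cap\{\ell'=0\}$. Their common zero set on $C$ is nonempty and misses a hyperplane, so it is finite. By B\'ezout's theorem, it contains a closed point $y$ of degree at most $e$. After a second unramified extension, of degree at most $e$, we may assume that $y$ is rational. The scheme $\W$ remains integral.

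Residue discs are Zariski dense. So we can lift $\rho(y)$ to a point $t\in\P^n(\K)$ over which $\rho$ is \'etale and whose fiber lies in $W^\circ$. Since $\P^n_\O$ is normal, the going-down theorem gives a point of $\rho^{-1}(t)$ that specializes to $y$. Its degree is at most $e$.
\end{proof}

\begin{thr}\label{test}
Let $\X$, $\X'$, $d$ and $D$ be as in Theorem \ref{B}, and let $f\colon X\dashrightarrow X'$ be birational over $\K$. If $J_f$ is constant on the points of $U_f(\Kb)$ of degree at most $D$, then $f$ is a $K$-equivalence over $\O$.
\end{thr}

\begin{proof}
\emph{Step 1: an auxiliary variety.}
Let $x_i$ be the homogeneous coordinates on $\X$. The twisted forms
\[\eta=x_{i_0}^{n+1}\,d(x_{i_1}/x_{i_0})\wedge\dots\wedge d(x_{i_n}/x_{i_0})\]
are global sections of $\omega_{\X/\O}(n+1)$. By smoothness, at each point of $\X$ one of the sections $\xi=x_{i_0}\eta$ is nonzero. Where $\xi\ne0$, the form $\omega=\eta/x_{i_0}^{n+1}$ generates $\omega_{\X/\O}$. The products $x_j\eta$, for all $j$ and all $\eta$, define a closed embedding of $\X$. We do the same for $\X'$.

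Choose nonzero sections $\xi$ and $\xi'$ of this kind, and put $h=f^*\omega'/\omega$. Let
\[\W\subset\X\times_\O\X'\times_\O\P^1_\O\]
be the closure of the graph of $(f,h)$, where $h=t_1/t_0$ in coordinates $[t_0:t_1]$ on $\P^1$. Embed $\W$ by the Segre product of the embeddings above. Then $\xi\xi't_0$ and $\xi\xi't_1$ are linear forms. Let $W^\circ$ be the graph over the open subset of $U_f$ where $\xi$ and $\xi'\circ f$ are nonzero.

\medskip\noindent\emph{Step 2: its degree.}
Put $B=(rd)^{n+1}$. We claim that $\deg W\le B^{3n}$.

Work over $\Kb$, on a smooth projective common resolution $Y$ on which $h$ and $\Phi_X$ are morphisms. Let $H$, $H'$, $Q$ and $M$ be the pullbacks to $Y$ of the hyperplane classes of $X$, $X'$, $\P^1$ and $Z$. Let $A$ be the pullback of $\omega_X(n+2)$, and define $A'$ likewise. All these classes are nef, and $\deg W=(A+A'+Q)^n$. Since $f^*V'=V$, the class $M$ plays the same role for $X'$ as for $X$. Write $E_1\le E_2$ if $E_2-E_1$ is linearly equivalent to an effective divisor.

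A general projection maps $X$ finitely and birationally onto a hypersurface of degree at most $d$ in $\P^{n+1}$. Adjunction, with the conductor as an effective correction term, gives
\begin{equation}\label{double}
H^0\bigl(X,\omega_X^{-1}(d-n-2)\bigr)\ne0 .
\end{equation}
Hence $d\ge n+2$, $A\le dH$ and $M\le rdH$. It follows that $M^n\le B$ and $dH\cdot M^{n-1}\le B$. So each of $A$, $A'$, $(n+1)H$ and $(n+1)H'$ has intersection number at most $B$ with $M^{n-1}$.

The intersection of $n-1$ general members of the system defining $Y\to Z$ is a smooth irreducible curve, birational to a projective curve of degree $M^n$. Adjunction and the genus bound for plane curves give $K_Y\cdot M^{n-1}\le(M^n)^2\le B^2$. By its definition, $h$ is a ratio of two sections of $K_Y+(n+1)(H+H')$, so $Q\le K_Y+(n+1)(H+H')$. Altogether,
\[(A+A'+Q)\cdot M^{n-1}\le B^2+4B\le B^3 .\]
For nef $E$ and $M$, one has $E^n(M^n)^{n-1}\le(E\cdot M^{n-1})^n$ by \cite[Theorem 1.6.1]{La}. Since $M^n\ge1$, the claim follows. Thus Lemma \ref{points} applies to $\W$ with $e=B^{3n}$, and $e^3=D$.

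\medskip\noindent\emph{Step 3: the constant is $1$.}
By properness, $f$ is a morphism near some closed point $y\in X_0$. Choose $\xi$ and $\xi'$ nonzero at $y$ and $f(y)$. Then $h$ is regular at $y$, so $W_0$ meets $\{\xi\xi't_0\ne0\}$.

Apply Lemma \ref{points} with $\ell=0$ and $\ell'=\xi\xi't_0$. We get $x\in U_f(\Kb)$ of degree at most $D$ such that $|h(x)|\le1$, and such that $\omega$ and $\omega'$ are generators at the reductions of $x$ and $f(x)$. Hence $J_f(x)\le1$.

The map $f$ preserves degrees of points, and $J_{f^{-1}}\circ f=J_f^{-1}$. So the same argument for $f^{-1}$ gives a point of degree at most $D$ where $J_f\ge1$. The constant is therefore $1$.

\medskip\noindent\emph{Step 4: $\Delta_f=0$.}
Suppose not. After exchanging $f$ and $f^{-1}$ if necessary, some prime divisor $E\subset\Gamma$ has positive coefficient in $\Delta_f$. Choose a closed point $y\in E$. It lies in the special fiber, since $E$ is proper over $\O$. Choose $\xi$ and $\xi'$ nonzero at $\phi(y)$ and $\phi'(y)$.

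Now $h$ is a local equation of $\Delta_f$ near $y$. So it is regular at the generic point of $E$ and vanishes there. As $\W$ is closed, it contains $(\phi,\phi')(E)\times\{t_1=0\}$. In particular, $W_0$ meets
\[\{\xi\xi't_1=0,\ \xi\xi't_0\ne0\}.\]
Lemma \ref{points} gives $x\in U_f(\Kb)$ of degree at most $D$ with $J_f(x)=|h(x)|<1$. This contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In both parts, $K$-equivalence gives an isometry by Lemma \ref{easy}. For the converses, note that linear sections provide points of degree at most $d$ on $X$ and on $X'$. Note also that the normalized absolute value of $\LL$ is $|{-}|^{[\LL:\K]}$. So the equation $|u|^sJ_f^{\,rs-1}=1$ does not depend on the normalization.

(i) Let $T$ be the given map. Over an extension of degree at most $D$, the variety $X$ has a point if and only if $X'$ does, since this happens exactly when the norm is nonzero. Apply Proposition \ref{linear} over each such extension with points. It gives $T=uf^*$, where $f$ and $u$ are determined by $T$. Hence they are independent of the extension and are defined over $\K$. It also gives $|u|^sJ_f^{\,rs-1}=1$ at all points of degree at most $D$. Since $rs\ne1$, Theorem \ref{test} applies.

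(ii) Both varieties have $\LL$-points. Given an isometry, Theorem \ref{A} provides $\sigma$ and a birational map $f\colon X_\LL\dashrightarrow(X'_\LL)^\sigma$ such that $J_f$ is constant on $U_f(\LL)$. If the isometry is linear, then $\sigma=\mathrm{id}$.

Since $\sigma(\K)\subset\widetilde\K$, both models, with their projective embeddings, are defined over the integers of $\widetilde\K$. There are exactly $g$ birational maps between their generic fibers over $\Kb$, and $\operatorname{Gal}(\Kb/\widetilde\K)$ permutes them. So $f$ is defined over a field $\K_1\subset\LL$ with $[\K_1:\widetilde\K]\le g$. Every point of degree at most $D$ over $\K_1$ is an $\LL$-point. By Theorem \ref{test}, $f$ is a $K$-equivalence over $\O_{\K_1}$, and hence over $\O_\LL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complex}]
The varieties are of general type, so there are only finitely many birational maps $f_i\colon X\dashrightarrow X'$, possibly none. For each one, choose a common resolution $Y_i$ on which $\Delta_i=K_{Y_i/X'}-K_{Y_i/X}$ has simple normal crossing support. If $\Delta_i\neq0$, choose a point of its support. Choose also a point on each of $X$ and $X'$.

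Take $R$ so that all these data are defined over its fraction field, and so that $X$, $X'$ and the $Y_i$, with their morphisms, extend to smooth projective $R$-schemes. When $\Delta_i=0$, we also require the isomorphism between the pullbacks of the two canonical sheaves to extend over $R$. Fix an embedding $R\hookrightarrow\Z_p$.

If some $\Delta_i$ is zero, then $J_{f_i}=1$, and $f_i^*$ is an isometry. Conversely, an isometry gives, by Theorem \ref{A}, a birational map over $\Q_p$ whose Jacobian is constant on the $\Q_p$-points. The inclusion $R\subset\CC$ extends to a field embedding $\Q_p\hookrightarrow\CC$, so this map is one of the $f_i$. By the end of the proof of Theorem \ref{A}, the support of $\Delta_i$ has no $\Q_p$-point. Hence $\Delta_i=0$.
\end{proof}

\section{Two counterexamples}\label{s4}

Let $\fS\subset\P^{n+1}$ be the hypersurface $x_0^a=x_1^a+\dots+x_{n+1}^a$, where $a\ge n+3$ is prime to $p$. It is smooth over $\Z_p$ and has a $\Z_p$-point, and $K_S$ is very ample. So every smooth projective variety birational to $S$ satisfies $(\spadesuit)$ for all $r$.

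\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $\X'=\fS\otimes\O$. By the Weil estimates, $X_0'$ has a closed point of degree $m$ for every large $m$. By Hensel's lemma, this point lifts to a closed subscheme of $\X'$ that is finite \'etale over $\O$. Let $f\colon\X\to\X'$ be the blow-up of this subscheme. Then $\X$ is smooth and projective over $\O$.

If $[\LL:\K]<m$, no $\LL$-point reduces into the center. So $X(\LL)=X'(\LL)$, and $J_f=1$ on this set. Hence $f^*$ is an isometry over $\LL$ for all $r$ and $s$. However,
\[K_X^n=K_{X'}^n+(-1)^{n-1}m(n-1)^n\ne K_{X'}^n ,\]
whereas $K$-equivalent varieties have the same canonical self-intersection number.
\end{proof}

\begin{rmk}
The ideal sheaf of the center is generated by forms of degree $m$, so $\X$ has an embedding of degree at most $a(m+1)^n$. For fixed $n\ge2$ and $r$, any valid bound in Theorem \ref{B}(i) must therefore grow at least like a constant multiple of $d^{1/n}$.
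\end{rmk}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
It suffices to treat $\K=\Q_p$. Take $n=2$. We blow up three sections of $\fS$ in two different orders.

Identify a residue disc of $\fS$ with $(p\Z_p)^2$ by \'etale coordinates $(x,y)$. Choose points $P_1,P_2,P_3$ congruent modulo $p^2$ to $(0,0)$, $(p,0)$, $(0,p)$. The automorphism group of $S_{\Kb}$ is finite. By a general choice, we can arrange that no nontrivial automorphism sends $P_1$ into $\{P_1,P_2,P_3\}$. After an affine change of coordinates over $\Z_p$,
\[P_1=(0,0),\qquad P_2=(p,0),\qquad P_3=(0,p).\]

For $i=1,2$, blow up the section $P_i$. The strict transforms of the other two sections are disjoint sections, since their directions from $P_i$ are distinct modulo $p$. Blow them up as well, and call the result $\X_i$. Both $\X_1$ and $\X_2$ are smooth and projective over $\Z_p$. Both have as generic fiber the blow-up of $S$ at the three points.

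Let $J_i$ be the Jacobian of $\X_i\to\fS$, viewed as a function on $S\setminus\{P_1,P_2,P_3\}$. If a section is cut out by \'etale coordinates $(u_1,u_2)$, the Jacobian of its blow-up is $\max(|u_1|,|u_2|)$ on the residue disc of the section, and $1$ elsewhere.

Consider the point $(\epsilon_1,p+\epsilon_2)$, where $\epsilon=(\epsilon_1,\epsilon_2)\in(p^2\Z_p)^2$ is nonzero. In both cases the first blow-up contributes $|p|$, and the point then lies in the residue disc of the strict transform of $P_3$. This section is cut out by $(x/y,\ y-p)$ for $i=1$, and by $((x-p)/y+1,\ y-p)$ for $i=2$. Therefore
\[J_1=\max(|\epsilon_1|,|p\epsilon_2|),\qquad J_2=\max(|\epsilon_1+\epsilon_2|,|p\epsilon_2|).\]
The ratio $J_1/J_2$ equals $1$ at $\epsilon=(p^2,0)$ and $|p|$ at $\epsilon=(0,p^2)$. So it is not constant on the $\Q_p$-points.

Suppose that the two metric spaces are isometric over some $\LL$, for some $s\ne1/r$. The models are defined over $\Z_p$, so base change along $\sigma$ does not alter them. Theorem \ref{A} then gives a birational map $f$ from $X_1$ to $X_2$ over $\LL$ with $J_f$ constant on the $\LL$-points. Since $K_S$ is ample, $f$ comes from an automorphism $\gamma$ of $S_\LL$. The chain rule gives
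\[(J_2\circ\gamma)\cdot J_f=J_\gamma\cdot J_1 .\]
The right side tends to zero at $P_1$, while $J_2$ is positive and locally constant away from the three points. So $\gamma(P_1)\in\{P_1,P_2,P_3\}$, and hence $\gamma$ is the identity. Then $J_f=J_1/J_2$, which is not constant. This contradiction completes the proof.
\end{proof}

\end{document}
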